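# Sparse bases for indecomposable quiver representations

Claude

*Autonomous unpublished manuscript*

*MSC2020:* Primary 16G20; Secondary 15A21, 14L30.

**Abstract.** Let $m(\alpha)$ be the least integer such that every indecomposable representation of dimension vector $\alpha$ of a quiver can be written with at most $m(\alpha)$ nonzero matrix entries. Weist asked for which roots one has $m(\alpha)=|\alpha|-\langle\alpha,\alpha\rangle$, the value suggested by Kac's count of parameters. We answer this question for all roots of all generalized Kronecker quivers, in every characteristic. For an arbitrary quiver we prove the equality under explicit inequalities on $\alpha$. These hold on the whole fundamental region of every bipartite quiver whose adjacent vertices are joined by at least three arrows. Finally, we show that a reflection functor can send a tree module to a representation whose coefficient quivers all have arbitrarily many independent cycles.

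**Contents**

1. Introduction
2. Quiver background
3. Sparse bases from filtrations
4. The invariant $m(\alpha)$ for admissible roots
5. The invariant $m(\alpha)$ for Kronecker quivers

## 1. Introduction

A representation $X$ of a quiver is a tuple of matrices up to change of basis, and one would like to choose the basis so that the matrices have many zeros. The nonzero entries form a graph on the basis vectors, called the *coefficient quiver*. We write $m(X)$ for the smallest possible number of its arrows. If $X$ is indecomposable, then the graph is connected, so $m(X)\geq \dim X-1$. When equality holds, $X$ is a *tree module*. Ringel [Ri98] proved that exceptional representations are tree modules. Tree modules also exist for all roots of generalized Kronecker quivers [We10, Ri13] and for imaginary Schur roots [We12]. For their number and for normal forms built on them, see [Ki13, KW19].

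There are only finitely many tree modules of a given dimension vector $\alpha$, whereas by Kac's theorem the indecomposables depend on $1-\langle\alpha,\alpha\rangle$ parameters. Each parameter requires one more cycle in the coefficient quiver. This led Weist to define
$$m(\alpha)=\max\{m(X)\mid X \text{ indecomposable of dimension vector }\alpha\}$$
and to ask in [We15, Question 2.11] which roots satisfy
$$m(\alpha)=|\alpha|-\langle\alpha,\alpha\rangle, \tag{1}$$
where $|\alpha|$ is the sum of the entries of $\alpha$. Ringel's theorem gives (1) for real Schur roots. Weist notes that (1) holds for the root $(2;1,\dots,1)$ of a subspace quiver, and that Jordan blocks violate it for the root $(2,2)$ of the Kronecker quiver.

The difficulty is that (1) concerns *every* indecomposable. A representation with nonscalar endomorphisms has a smaller orbit, so fewer entries can be cleared, and a single parameter may have to be written many times. We show that this loss is compensated for a large class of roots. This settles Weist's question for the generalized Kronecker quivers. For general quivers our answer is partial, and Section 5.3 describes what is left open.

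The paper is organized as follows. In Section 2 we recall the torus action attached to a coefficient quiver and deduce the inequality $\geq$ in (1). In Section 3 we bound $m(X)$ first for bricks, and then for any $X$ in terms of a filtration with brick factors. Section 4 constructs filtrations for which this bound is good enough. For a vertex $i$ with $\alpha_i\neq0$, put $w_i=-(\alpha,\varepsilon_i)/2\alpha_i$, where $(\ ,\ )$ is the symmetrized Euler form and $\varepsilon_i$ is the $i$th unit vector.

**Theorem 1** (Theorem 4.5, Theorem 4.7, Corollary 4.6). *A root $\alpha$ satisfies (1) in each of the following cases.*

1. *The quiver is arbitrary and $w_i\geq1$ on the support of $\alpha$.*
2. *Every vertex is a source or a sink, $\alpha$ lies in the fundamental region, and $w_i+w_j\geq 1$ for every arrow $i\to j$ in its support. The last condition is automatic if adjacent vertices are joined by at least three arrows.*

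*If the quiver has no oriented cycles, then (1) also holds for every root obtained from such an $\alpha$ by reflections at sinks and sources.*

Section 5 treats the quiver $\Theta_r$ with two vertices and $r$ parallel arrows.

**Theorem 2** (Theorem 5.1, Proposition 5.2). *A root $\alpha$ of $\Theta_r$ fails to satisfy (1) if and only if $r=2$ and $\alpha=(a,a)$, where $a\geq2$ is not a power of the characteristic of the field.*

Reflection functors are applied in our proofs to filtrations and never to bases. Proposition 5.3 explains why: they do not preserve tree modules.

## 2. Quiver background

### 2.1. Representations and roots

Let $K$ be an algebraically closed field and $Q$ a finite connected quiver. Loops and oriented cycles are allowed unless we say otherwise. An arrow $a$ goes from $ta$ to $ha$. The representations of dimension vector $\alpha$ form the vector space
$$V=\bigoplus_{a}\operatorname{Hom}(K^{\alpha_{ta}},K^{\alpha_{ha}}).$$
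It is a bimodule over $\prod_i \operatorname{End}(K^{\alpha_i})$ via $(gx)_a=g_{ha}x_a$ and $(xg)_a=x_ag_{ta}$. The group $G=\prod_i GL_{\alpha_i}$ acts by $g\cdot x=gxg^{-1}$, and its orbits are the isomorphism classes. A representation is a *brick* if its endomorphism ring is $K$.

The Euler form is $\langle\beta,\gamma\rangle=\sum_i\beta_i\gamma_i-\sum_a\beta_{ta}\gamma_{ha}$. We set
$$q(\beta)=\langle\beta,\beta\rangle,\qquad (\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\qquad \{\beta,\gamma\}=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle .$$
In these forms we often write a representation in place of its dimension vector. Recall that $\langle X,Y\rangle=\dim\operatorname{Hom}(X,Y)-\dim\operatorname{Ext}^1(X,Y)$.

A *root* is the dimension vector of an indecomposable. It is *real* if $q(\alpha)=1$ and *imaginary* if $q(\alpha)\leq0$. The *fundamental region* consists of the nonzero dimension vectors $\alpha$ with connected support such that $(\alpha,\varepsilon_i)\leq0$ for all $i$.

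**Theorem 2.1** ([Ka80, Ka83], see also [KR86]). *Every root is real or imaginary, and the imaginary roots are the Weyl group translates of the vectors in the fundamental region. For every root $\alpha$ there is an irreducible, locally closed, $G$-stable set $Z\subseteq V$ of indecomposables in which each orbit has codimension $1-q(\alpha)$.*

Suppose that $Q$ has no oriented cycles and is not a Dynkin quiver. We use the following standard facts, see [BGP73] and [ASS06, Chapters VII and VIII]. Each indecomposable is preprojective, regular or preinjective. If $X$ belongs to a later class than $Y$ in this list, then $\operatorname{Hom}(X,Y)=0$ and $\operatorname{Ext}^1(Y,X)=0$. Direct sums of indecomposables from one class are called by the same name. Indecomposables whose dimension vector is imaginary are regular.

The reflection functor at a sink or a source restricts to an equivalence between the categories of regular representations of the two quivers involved. This equivalence preserves short exact sequences and Euler forms, and it acts on dimension vectors by the simple reflection.

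### 2.2. Coefficient quivers and the diagonal torus

**Definition 2.2.** The *coefficient quiver* $\Gamma(x)$ of $x\in V$ has the $|\alpha|$ standard basis vectors as vertices. For each nonzero entry of each $x_a$ it has one arrow, from the column to the row of that entry. For a representation $X$, the number $m(X)$ is the minimal number of arrows of $\Gamma(x)$ for $x$ in the orbit of $X$.

Let $T\subseteq G$ be the diagonal torus. The entry given by an arrow $u\to v$ of $\Gamma(x)$ has $T$-weight $e_v-e_u$. If $\Gamma(x)$ is connected and has $m$ arrows, these weights span a space of dimension $|\alpha|-1$. Hence $T$ acts with complexity $m-|\alpha|+1$ on the space of matrices supported on $\Gamma(x)$; compare [DEP21, Section 2]. Concretely, by working outwards from one vertex, we can rescale the basis so that all entries along a given spanning tree are $1$.

**Lemma 2.3.** *Every root satisfies $m(\alpha)\geq|\alpha|-q(\alpha)$.*

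*Proof.* For each connected coefficient quiver $\Gamma$ with at most $m(\alpha)$ arrows, fix a spanning tree. Let $L_\Gamma$ be the affine space of points supported on $\Gamma$ whose entries on this tree are $1$. Then $\dim L_\Gamma\leq m(\alpha)-|\alpha|+1$.

Let $Z$ be as in Theorem 2.1. Every orbit in $Z$ meets one of the finitely many $L_\Gamma$. Hence $G\times L\to Z$ is dominant for an irreducible component $L$ of some $L_\Gamma\cap Z$. Each nonempty fiber contains a coset of a stabilizer, so the orbits have codimension at most $\dim L$ in $Z$. Therefore $1-q(\alpha)\leq m(\alpha)-|\alpha|+1$. ∎

**Example 2.4.** For $\Theta_3$ and $\alpha=(2,2)$ we have $|\alpha|-q(\alpha)=8$. The representation
$$\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}\lambda&1\\0&\lambda\end{pmatrix},\qquad \begin{pmatrix}\mu&\nu\\0&\mu\end{pmatrix}$$
is indecomposable and is not a brick. The parameters $\lambda$ and $\mu$ each appear twice. However, the subrepresentation of dimension vector $(1,1)$ produces three zeros, and the total stays at most $8$.

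## 3. Sparse bases from filtrations

Given an ordering of the coordinates, the *pattern* of a point is the 0–1 vector recording which coordinates are nonzero. We compare patterns lexicographically.

### 3.1. Bricks

We normalize the entries one at a time, as in Belitskii's algorithm [Be00, Se00]. The zeros are counted by comparing dimensions in the flag variety. For $q(\alpha)=1$ the following statement is Ringel's theorem [Ri98].

**Proposition 3.1.** *If $X$ is a brick of dimension vector $\alpha$, then $m(X)\leq|\alpha|-q(\alpha)$.*

We first set up the notation for the proof. Let $\mathfrak b$ be the algebra of tuples of upper triangular matrices. Let $B=TU\subseteq G$ be its group of units, with $U$ unipotent. Order the coordinates $z_1,\dots,z_n$ of $V$ so that the column index minus the row index weakly increases. Then $V_j=\{z_1=\dots=z_j=0\}$ is a $\mathfrak b$-subbimodule of $V$, and $U$ acts trivially on $V_{j-1}/V_j$.

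Choose a point $x$ with the smallest pattern in the orbit of $X$. The stabilizer of $x+V_j$ in $B$ is
$$H_j=\{g\in B\mid gx-xg\in V_j\}.$$
Put $T_j=H_j\cap T$ and $U_j=H_j\cap U$. The group $U_j$ is an affine space, so it is connected. The group $T_j$ is a torus. Indeed, it consists of the diagonal matrices that are constant on the components of the graph formed by the nonzero entries among $z_1(x),\dots,z_j(x)$.

*Proof of Proposition 3.1.* Since $q(\alpha)=\dim G-\dim V$ and $\dim G=|\alpha|+2\dim U$, it suffices to show that at least $2\dim U$ coordinates of $x$ vanish.

The group $H_{j-1}$ acts on the affine line $(x+V_{j-1})/V_j$, which has the coordinate $z_j$. Here $U_{j-1}$ acts by translations and $T_{j-1}$ acts linearly through a character. Both groups are connected, so each index $j$ has exactly one of the following types.

- **(a)** $U_{j-1}$ acts transitively.
- **(b)** $U_{j-1}$ acts trivially, $T_{j-1}$ acts transitively on $\{z_j\neq0\}$, and $z_j(x)=0$.
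- **(c)** $U_{j-1}$ acts trivially, $T_{j-1}$ acts transitively on $\{z_j\neq0\}$, and $z_j(x)\neq0$.
- **(d)** Both groups act trivially.

In type (a), an element of $U_{j-1}$ clears the $j$th coordinate without changing the earlier ones. Hence $z_j(x)=0$ by the minimality of the pattern, $T_j=T_{j-1}$, and $\dim U_j=\dim U_{j-1}-1$. In the other types $U_j=U_{j-1}$. It follows by induction that $H_j=T_jU_j$ for all $j$. As $X$ is a brick, $U_n$ is trivial. So exactly $\dim U$ indices have type (a).

It remains to find $\dim U$ indices of type (b). Define
$$S_j=B\cdot(x+V_j),\qquad \mathcal F_j=\{gB\in G/B\mid g^{-1}\cdot x\in S_j\}.$$
Consider the orbit map of $B$ at the point $x+V_j$ of $V/V_j$. The kernel of its differential is the algebra $\{b\in\mathfrak b\mid bx-xb\in V_j\}$, whose group of units is $H_j$. The orbit map is therefore separable, and
$$S_j\cong B\times^{H_j}(x+V_j).$$
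In particular $S_j$ is smooth, and $H_j$-invariant regular functions on $x+V_j$ extend to $B$-invariant regular functions on $S_j$.

We claim that each $\mathcal F_j$ is closed in $G/B$. We also claim that its local dimension at the base point $B$ drops by at most one at an index of type (b), and does not drop otherwise. We start from $\mathcal F_0=G/B$ and assume that $\mathcal F_{j-1}$ is closed.

In type (a) we have $S_j=S_{j-1}$, and there is nothing to prove.

In type (b) the set $S_j$ is a closed hypersurface in the smooth variety $S_{j-1}$. So $\mathcal F_j$ is closed in $\mathcal F_{j-1}$ and is locally defined there by one equation.

In type (c), every point of $S_{j-1}\setminus S_j$ is $B$-conjugate to a point of $x+V_{j-1}$ with $z_j=0$. Such a point has a smaller pattern than $x$, so it is not in $G\cdot x$. Hence $\mathcal F_j=\mathcal F_{j-1}$.

In type (d), the function $z_j$ on $x+V_{j-1}$ is $H_{j-1}$-invariant. It induces a regular function on $\mathcal F_{j-1}$, and $\mathcal F_j$ is one of its level sets. Since $\mathcal F_{j-1}$ is projective, this function is locally constant. Thus $\mathcal F_j$ is open and closed in $\mathcal F_{j-1}$. This proves both claims.

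Finally, $S_n=B\cdot x$ and the stabilizer of $x$ in $G$ consists of scalars. So $\mathcal F_n$ is a single point, and at least $\dim G/B=\dim U$ indices have type (b). ∎

### 3.2. Filtrations with brick factors

**Definition 3.2.** A *brick filtration* $F$ of $X$ is a chain of subrepresentations $0=F_0\subset F_1\subset\dots\subset F_s=X$ whose factors $C_k=F_k/F_{k-1}$ are bricks. We put
$$N(F)=\{\varphi\in\operatorname{End}(X)\mid \varphi(F_k)\subseteq F_{k-1}\text{ for all }k\},\qquad \chi(F)=-\sum_{k<l}\langle C_k,C_l\rangle .$$

**Proposition 3.3.** *If $X$ has dimension vector $\alpha$ and $F$ is a brick filtration of $X$, then*
$$m(X)\leq|\alpha|-q(\alpha)+\dim N(F)-\chi(F).$$

*Proof.* Choose a basis of each $C_k$ that attains $m(C_k)$, and lift these bases to $X$. The resulting point $x$ is block upper triangular. Let $W\subseteq V$ and $\mathfrak n\subseteq\prod_i\operatorname{End}(K^{\alpha_i})$ be the spaces of strictly block upper triangular elements. By the definition of the Euler form,
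$$\dim W-\dim\mathfrak n=-\sum_{k<l}\langle C_l,C_k\rangle .$$
The group $1+\mathfrak n$ acts on $x+W$ and leaves the diagonal blocks unchanged.

Order the coordinates of $W$ so that $l-k$ weakly increases, where $(k,l)$ is the block containing the coordinate. Let $W_j\subseteq W$ be defined by the vanishing of the first $j$ coordinates. Then $\mathfrak nW_{j-1}+W_{j-1}\mathfrak n\subseteq W_j$. Replace $x$ by a point of its $(1+\mathfrak n)$-orbit with the smallest pattern in these coordinates.

The stabilizer of $x+W_j$ is the connected group
$$U'_j=\{1+\nu\mid \nu\in\mathfrak n,\ \nu x-x\nu\in W_j\}.$$
These groups decrease from $1+\mathfrak n$ to $1+N(F)$. The group $U'_{j-1}$ acts on the line $(x+W_{j-1})/W_j$ by translations, with kernel $U'_j$. So the dimension drops by at most one at each step. When it drops, the action is transitive, and the $j$th coordinate of $x$ vanishes by minimality.

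Hence $x$ has at most $\dim W-\dim\mathfrak n+\dim N(F)$ nonzero entries outside the diagonal blocks. Proposition 3.1 now gives
$$m(X)\leq|\alpha|-\sum_k\langle C_k,C_k\rangle-\sum_{k<l}\langle C_l,C_k\rangle+\dim N(F).$$
Since $q(\alpha)=\sum_{k,l}\langle C_k,C_l\rangle$, this is the asserted bound. ∎

**Example 3.4.** In Example 2.4 both factors have dimension vector $(1,1)$. Thus $\chi(F)=1=\dim N(F)$, and we recover the bound $8$.

## 4. The invariant $m(\alpha)$ for admissible roots

By Lemma 2.3 and Proposition 3.3, the equality (1) holds as soon as every indecomposable of dimension vector $\alpha$ has a brick filtration with
$$\dim N(F)\leq\chi(F). \tag{2}$$
We estimate the antisymmetric and symmetric parts of $\chi(F)$ separately, and then we bound $\dim N(F)$.

### 4.1. Choosing the filtration

**Definition 4.1.** A brick filtration is *well oriented* if $\sum_{k<l}\{C_k,C_l\}\leq0$.

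The linear form $\{-,X\}$ used below is, up to sign, Schofield's canonical weight [Sc92].

**Lemma 4.2.** *Every nonzero representation $X$ has a well oriented brick filtration. If $Q$ has no oriented cycles and $X$ is regular, then the factors can be chosen regular.*

*Proof.* We use induction on $\dim X$, and we may assume that $X$ is not a brick. It suffices to find a subrepresentation $0\neq A\subsetneq X$ with $\{A,X\}\leq0$. In the regular case we also require $A$ and $X/A$ to be regular. Indeed, when we concatenate filtrations of $A$ and $X/A$, the sum in Definition 4.1 is the sum of the two separate sums plus $\{A,X/A\}=\{A,X\}$.

Since $K$ is algebraically closed, $X$ has a nonzero endomorphism $\varphi$ that is not invertible. Its image $I$ and its kernel $J$ are proper and nonzero, and $\{I,X\}+\{J,X\}=\{X,X\}=0$. One of them can serve as $A$. This proves the first statement.

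Now let $X$ be regular. Then $I$ is regular, since it is both a subrepresentation and a quotient of $X$.

Suppose first that $\{I,X\}\leq0$. Write $X/I=P\oplus R$ with $P$ preinjective and $R$ regular, and let $A$ be the preimage of $P$ in $X$. As a subrepresentation of $X$, it has no preinjective summand. As an extension of $P$ by $I$, it has no preprojective summand. So $A$ and $X/A\cong R$ are regular. If $P=0$, then $A=I$ and we are done. Otherwise $\langle P,X\rangle\leq0$ and $\langle X,P\rangle=\dim\operatorname{Hom}(X,P)>0$. Thus $\{A,X\}=\{I,X\}+\{P,X\}<0$, which also shows that $A\neq X$.

Suppose next that $\{J,X\}\leq0$. Write $J=A\oplus P$ with $A$ regular and $P$ preprojective. Then $X/A$ is a quotient of $X$ and an extension of $I$ by $P$, so it is regular. If $P=0$, then $A=J$ and we are done. Otherwise $\langle P,X\rangle>0$ and $\langle X,P\rangle\leq0$. Thus $\{A,X\}=\{J,X\}-\{P,X\}<0$, which also shows that $A\neq0$. ∎

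In the rest of Sections 4.1 and 4.2, vertices, arrows, sources and sinks are those of the full subquiver on the support of $\alpha$. Recall that
$$w_i=-\frac{(\alpha,\varepsilon_i)}{2\alpha_i}=\frac{1}{2\alpha_i}\Big(\sum_{ta=i}\alpha_{ha}+\sum_{ha=i}\alpha_{ta}\Big)-1. \tag{3}$$
For a brick filtration $F$ whose factors have dimension vectors $\gamma^1,\dots,\gamma^s$, put
$$n_i(F)=\sum_{k<l}\gamma^k_i\gamma^l_i .$$
This is the dimension of the space of linear endomorphisms of $X_i$ that strictly lower the filtration.

**Lemma 4.3.** *If $F$ is well oriented, then $\chi(F)\geq\sum_iw_i\,n_i(F)$.*

*Proof.* We use the identity from Kac's treatment of the fundamental region [Ka80], which is checked by expanding the squares. For every $\gamma$ whose support lies in that of $\alpha$,
$$q(\gamma)=-\sum_iw_i\gamma_i^2+\frac12\sum_a\alpha_{ta}\alpha_{ha}\Big(\frac{\gamma_{ta}}{\alpha_{ta}}-\frac{\gamma_{ha}}{\alpha_{ha}}\Big)^2 .$$
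The second sum is nonnegative, and it vanishes for $\gamma=\alpha$. Therefore
$$\sum_{k<l}(\gamma^k,\gamma^l)=q(\alpha)-\sum_kq(\gamma^k)\leq-\sum_iw_i\Big(\alpha_i^2-\sum_k(\gamma_i^k)^2\Big)=-2\sum_iw_i\,n_i(F).$$
Adding $\sum_{k<l}\{\gamma^k,\gamma^l\}\leq0$ gives $-2\chi(F)\leq-2\sum_iw_in_i(F)$. ∎

### 4.2. Admissible roots

Call a vertex $i$ *thick* if $\alpha_i\geq2$. At all other vertices $n_i(F)=0$.

**Definition 4.4.** A root $\alpha$ is *admissible* if

1. $w_i\geq0$ for every thick vertex $i$;
2. $w_i\geq1$ for every thick vertex $i$ that is neither a source nor a sink;
3. $w_i+w_j\geq1$ for every arrow from a thick source $i$ to a thick sink $j$.

**Theorem 4.5.** *Let $\alpha$ be an admissible root. Then (2) holds for every well oriented brick filtration of every indecomposable of dimension vector $\alpha$. In particular, $m(\alpha)=|\alpha|-q(\alpha)$.*

*Proof.* Let $F$ be a well oriented brick filtration of the indecomposable $X$. By (3) and condition 1, no thick vertex is both a source and a sink. For $0<t<1$ define
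$$L_t=\{\text{thick sources } i \text{ with } w_i<t\}\ \cup\ \{\text{thick sinks } j\text{ with } w_j<1-t\}.$$
By condition 3, no arrow joins two vertices of $L_t$.

We claim that an endomorphism $\varphi$ of $X$ that vanishes at all vertices outside $L_t$ is zero. Let $j\in L_t$ be a sink. The map $\bigoplus_{ha=j}X_{ta}\to X_j$ is surjective, since otherwise the simple representation at $j$ would be a proper direct summand of $X$. As $\varphi$ vanishes on each of these $X_{ta}$, it vanishes on $X_j$. Dually, if $i\in L_t$ is a source, then $X_i\to\bigoplus_{ta=i}X_{ha}$ is injective, and $\varphi$ vanishes on $X_i$. This proves the claim. Consequently
$$\dim N(F)\leq\sum_{i\notin L_t}n_i(F).$$

We integrate this inequality over $0<t<1$. By conditions 1 and 2, for a thick vertex $i$ the set of $t$ with $i\notin L_t$ has length $\min(w_i,1)$. Hence
$$\dim N(F)\leq\sum_{i\text{ thick}}\min(w_i,1)\,n_i(F)\leq\sum_iw_i\,n_i(F)\leq\chi(F),$$
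where the last step is Lemma 4.3. The formula for $m(\alpha)$ follows from Lemma 4.2, Proposition 3.3 and Lemma 2.3. ∎

**Corollary 4.6.** *The following dimension vectors are admissible roots, and hence satisfy (1).*

1. *Every vector in the fundamental region, if each vertex of $Q$ is a source or a sink and adjacent vertices are joined by at least three arrows.*
2. *Every nonzero vector with connected support, if $Q$ has at least two loops at each vertex.*
3. *Every vector $(d;d_1,\dots,d_n)$ in the fundamental region of the $n$-subspace quiver such that $d_j\leq d/4$ for all $j$, or such that $\sum_jd_j\geq4d$.*

*Proof.* All these vectors lie in the fundamental region. So they are roots, and $w_i\geq0$ on their support. In the first case, if $r\geq3$ arrows join $i$ to $j$, then (3) gives
$$w_i+w_j\geq\frac r2\Big(\frac{\alpha_j}{\alpha_i}+\frac{\alpha_i}{\alpha_j}\Big)-2\geq r-2\geq1 .$$
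In the second case (3) gives $w_i\geq1$ for all $i$. In the third case, either $w_j\geq1$ at every leaf, or the central vertex has weight at least $1$. ∎

### 4.3. Reflections at sinks and sources

Admissibility is not preserved by reflections. The inequality (2), however, is preserved when the factors are regular.

**Theorem 4.7.** *Let $Q$ have no oriented cycles and let $\alpha$ be an admissible imaginary root. Suppose that $(Q',\beta)$ is obtained from $(Q,\alpha)$ by a sequence of reflections at sinks and sources. Then the root $\beta$ of $Q'$ satisfies (1).*

*Proof.* Let $\Phi$ be the corresponding composition of reflection functors, restricted to regular representations. Let $Y$ be indecomposable of dimension vector $\beta$. It is regular, so $Y\cong\Phi X$ for a regular indecomposable $X$ of dimension vector $\alpha$. By Lemma 4.2, $X$ has a well oriented brick filtration $F$ with regular factors. By Theorem 4.5 it satisfies (2).

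All subquotients $F_l/F_k$ are regular. Thus $\Phi$ carries $F$ to a brick filtration $F'$ of $Y$, and $\chi(F')=\chi(F)$. An endomorphism $\varphi$ belongs to $N(F)$ exactly when all the compositions
$$F_k\longrightarrow X\xrightarrow{\ \varphi\ }X\longrightarrow X/F_{k-1}$$
vanish. Hence $\Phi$ identifies $N(F)$ with $N(F')$, and $F'$ satisfies (2). We conclude by applying Proposition 3.3 and Lemma 2.3 to $Q'$. ∎

This completes the proof of Theorem 1, since the roots listed there are admissible and satisfy $q(\alpha)=-\sum_iw_i\alpha_i^2\leq0$.

## 5. The invariant $m(\alpha)$ for Kronecker quivers

For $\Theta_r$, an indecomposable whose dimension vector is a real root is preprojective or preinjective, and so it is a brick [BGP73]. By Proposition 3.1, real roots satisfy (1). Imaginary roots exist only for $r\geq2$.

### 5.1. Case $r\geq3$

**Theorem 5.1.** *If $r\geq3$, then every root $(a,b)$ of $\Theta_r$ satisfies*
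$$m(a,b)=rab-a^2-b^2+a+b .$$

*Proof.* We may assume that the root is imaginary. By Theorem 2.1 it is obtained from a vector in the fundamental region by simple reflections. Each of these takes place at a sink or a source, because both vertices are of this kind at every stage. The statement follows from Corollary 4.6(1) and Theorem 4.7. ∎

### 5.2. Case $r=2$

The imaginary roots are the vectors $(a,a)$, and (1) reads $m(a,a)=2a$. The next statement extends Weist's example for $a=2$ [We15, Example 2.9]. It also shows that the answer depends on the field.

**Proposition 5.2.** *For $\Theta_2$, one has $m(a,a)=2a$ if and only if $a=1$ or $a$ is a power of $\operatorname{char}K$.*

*Proof.* By Kronecker's classification, the indecomposables are the pairs $(I,J_a(\lambda))$ with $\lambda\in K$, together with $(J_a(0),I)$. Here $J_a(\lambda)$ is a Jordan block.

Suppose that $(I,J_a(1))$ is isomorphic to a pair $(x_1,x_2)$ with at most $2a$ nonzero entries. Its coefficient quiver is connected and has $2a$ vertices, so it contains at most one cycle. The symmetric difference of two perfect matchings is a union of cycles, so there are at most two perfect matchings. Therefore $\det(sx_1+tx_2)$ has at most two monomials. This determinant is a nonzero multiple of $(s+t)^a$, which forces $a=1$ or $a$ to be a power of the characteristic.

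Conversely, for such $a$ the block $J_a(\lambda)$ is similar to the companion matrix of $(z-\lambda)^a=z^a-\lambda^a$. This matrix has at most $a$ nonzero entries. So $m(a,a)\leq2a$, and Lemma 2.3 gives equality. ∎

Together with Theorem 5.1 and the case of real roots, this proves Theorem 2.

### 5.3. Remarks on other quivers

One might hope to derive Theorem 4.7 from Theorem 4.5 by transporting a sparse basis along a reflection functor. This is not possible, even for tree modules.

**Proposition 5.3.** *For every $t\geq1$ there is a tree module $Y$ and a reflection functor sending $Y$ to an indecomposable $X$ with $m(X)=(\dim X-1)+(t-1)$.*

*Proof.* Let $X$ be the representation of the $3t$-subspace quiver given by the vectors $e_1$, $e_2$ and $e_1+e_2$ of $K^2$, each repeated $t$ times. It is a brick of dimension $3t+2$. In any basis of $K^2$, at most two of the three lines are coordinate axes. Hence $m(X)=4t=(\dim X-1)+(t-1)$.

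Let $Y$ be the reflection of $X$ at the central vertex. It is indecomposable, and reflecting again gives back $X$. Its central space is the kernel of $K^{3t}\to K^2$, and its maps are the coordinate functions. Write $f_s,g_s,h_s$, for $1\leq s\leq t$, for the basis vectors of $K^{3t}$ that map to $e_1,e_2,e_1+e_2$ respectively. The kernel has the basis
$$f_1+g_1-h_1,\qquad f_1-f_s,\quad g_1-g_s,\quad h_1-h_s\quad(2\leq s\leq t).$$
This gives $6t-3=\dim Y-1$ nonzero entries, so $Y$ is a tree module. ∎

Proposition 3.3 applies to every representation, but outside the admissible range a well oriented filtration need not satisfy (2).

**Example 5.4.** On the 4-subspace quiver, let $E$ and $E'$ be the exceptional representations of dimension vectors $(1;1,1,0,0)$ and $(1;0,0,1,1)$. The indecomposable $X$ of dimension vector $(3;2,2,1,1)$ has a filtration with factors $E,E',E$, and $\dim\operatorname{End}(X)=2$. The two-step filtration $E\subset X$ is a well oriented brick filtration with $\chi=0$ and $\dim N=1$, so it violates (2). The three-step filtration has $\chi=1=\dim N$. It recovers the known fact [Ki13] that $X$ is a tree module.

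We do not know how to make the right choice of filtration in general. In particular, we have not decided (1) for general non-Schur roots, nor for the vectors of the fundamental region that are not admissible. The only failures we know come from Jordan blocks, which suggests the following.

**Question 5.5.** Does (1) hold for every root that is not a proper multiple of a root $\delta$ with $q(\delta)=0$?

## References

[ASS06] I. Assem, D. Simson, A. Skowroński, *Elements of the Representation Theory of Associative Algebras, Vol. 1*, Cambridge University Press, 2006.

[Be00] G. Belitskii, *Normal forms in matrix spaces*, Integral Equations Operator Theory 38 (2000).

[BGP73] I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).

[DEP21] M. Donten-Bury, L. Escobar, I. Portakal, *Complexity of the usual torus action on Kazhdan–Lusztig varieties*, arXiv preprint, 2021.

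[Ka80] V. G. Kac, *Infinite root systems, representations of graphs and invariant theory*, Invent. Math. 56 (1980).

[Ka83] V. G. Kac, *Root systems, representations of quivers and invariant theory*, in: Invariant Theory, Lecture Notes in Math. 996, Springer, 1983.

[Ki13] R. Kinser, *Tree modules and counting polynomials*, Algebr. Represent. Theory 16 (2013); arXiv:1112.4782.

[KR86] H. Kraft, Ch. Riedtmann, *Geometry of representations of quivers*, in: Representations of Algebras, London Math. Soc. Lecture Note Ser. 116, 1986.

[KW19] R. Kinser, T. Weist, *Tree normal forms for quiver representations*, Doc. Math. 24 (2019).

[Ri98] C. M. Ringel, *Exceptional modules are tree modules*, Linear Algebra Appl. 275/276 (1998).

[Ri13] C. M. Ringel, *Indecomposable representations of the Kronecker quivers*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1009.5635.

[Sc92] A. Schofield, *General representations of quivers*, Proc. London Math. Soc. 65 (1992).

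[Se00] V. V. Sergeichuk, *Canonical matrices for linear matrix problems*, Linear Algebra Appl. 317 (2000).

[We10] T. Weist, *Tree modules of the generalized Kronecker quiver*, J. Algebra 323 (2010); arXiv:0901.1780.

[We12] T. Weist, *Tree modules*, Bull. London Math. Soc. 44 (2012); arXiv:1011.1203.

[We15] T. Weist, *On the recursive construction of indecomposable quiver representations*, J. Algebra 443 (2015); arXiv:1310.2757. Numbering refers to the arXiv version.
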